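\documentclass[12pt]{iopart}
\usepackage{cite}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[XYZ Richardson-Gaudin models from squared charges]{Spin-$\frac{1}{2}$ Richardson-Gaudin XYZ models from the squares of their conserved charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of integrable spin-$\frac{1}{2}$ Richardson-Gaudin XYZ models in a magnetic field, due to Claeys, Dimo, De Baerdemacker and Faribault, together with the quadratic relations between the conserved charges. The commutator of two charges is never evaluated, and neither the Gaudin equations nor the Yang-Baxter equation are used. Instead, counting the sites on which each term acts shows that the charges commute precisely when the square of each is a linear combination of the others and the identity. Both results then follow from the expansion of this square. The method extends to a field along a coordinate axis, where it identifies the exceptions to the classification.
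\end{abstract}

\section{Introduction}

Richardson-Gaudin (RG) models are integrable spin systems with one conserved charge for every spin, coupling that spin to a magnetic field and to all other spins \cite{gaudin,dukelsky_review}. With antisymmetric couplings, a field along the $z$-axis requires isotropy in the $xy$-plane \cite{dukelsky_class,amico}. Skrypnyk showed that non-skew-symmetric classical $r$-matrices lead to models in a field without this restriction \cite{skrypnyk_2007,skrypnyk_2012}. For spin-$\frac{1}{2}$, Claeys, Dimo, De Baerdemacker and Faribault obtained the general fully anisotropic (XYZ) model in an arbitrary field by solving the commutation conditions directly \cite{claeys_xyz}. A classification in terms of diagonal $r$-matrices and their shift elements followed in Ref.~\cite{skrypnyk_2019}.

The charges of these models also obey quadratic relations. Such relations were first found for particular models \cite{babelon,claeys_readgreen,links_completeness}, after which Dimo and Faribault deduced them in general from the Gaudin equations \cite{dimo}. They have since been used to construct eigenstates \cite{faribault_eigenstates} and to obtain the ground-state energy in the continuum limit \cite{shen}.

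In this work, we take the quadratic relations as the starting point and show that they can replace the Gaudin equations altogether. This rests on two observations. First, in a tilted field a conserved operator of XYZ form is determined by its terms linear in the $S^z_j$, which forces the square of a charge to be a combination of the charges. Second, the quadratic relations state that a symmetric matrix of commutators has vanishing row sums. Any given term of these commutators involves at most three spins, and a symmetric $3\times 3$ matrix with zero diagonal and zero row sums vanishes.

Section \ref{sec:models} introduces the charges and the multiplication rule used throughout. The classification is stated and compared with earlier derivations in Section \ref{sec:xyz}. Section \ref{sec:method} contains the two arguments just described, and Section \ref{sec:concl} concludes. The square is expanded in \ref{app:square} and the resulting constraints are solved in \ref{app:solve}. \ref{app:axial} is needed only when the field has no transverse component.

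\section{Richardson-Gaudin models}
\label{sec:models}

\emph{Conserved charges.} -- We consider $L\geq 2$ spins-$\frac{1}{2}$ and the operators
\begin{equation}\label{eq:charges}
Q_i=\sum_{\mu}\Big(B_i^\mu S_i^\mu+\sum_{j\neq i}\Gamma^\mu_{ij}S_i^\mu S_j^\mu\Big), \qquad i=1\dots L,
\end{equation}
with real or complex coefficients. Throughout, $(\mu,\nu,\rho)$ denotes a permutation of $(x,y,z)$. As in Ref.~\cite{claeys_xyz}, the $z$-component of the field is non-zero and the charges are rescaled such that $B_i^z=1$.

The usual approach is to expand $[Q_i,Q_j]$, which gives the generalised Gaudin equations \cite{claeys_xyz,dimo}
\begin{equation}\label{eq:gaudin}
\Gamma^\nu_{ij}B^\mu_j+\Gamma^\rho_{ji}B^\mu_i=0,\qquad
\Gamma^\mu_{ik}\Gamma^\nu_{jk}=\Gamma^\mu_{ij}\Gamma^\rho_{jk}+\Gamma^\nu_{ji}\Gamma^\rho_{ik}.
\end{equation}
Each of these mixes all three axes. They are quoted only for comparison and play no role in the proof.

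\emph{Pauli strings.} -- A string is a product of spin components on distinct sites. These sites form its support, and their number is its length. Together with the identity, the strings form a basis of all operators. The charges contain two kinds of strings, the field terms $S_j^\mu$ and the bonds $S_j^\mu S_k^\mu$. Different components of a spin-$\frac{1}{2}$ anticommute, with $S_j^\nu S_j^\rho=\pm\frac{\mathrm{i}}{2}S_j^\mu$, which gives the following \emph{overlap rule}.
\begin{quote}
Two such terms commute, unless they share exactly one site and lie along different axes. In that case they anticommute, and their product is a multiple of a string supported on the union of their supports.
\end{quote}
Two bonds on the same pair of sites commute because the two signs cancel. In particular, a non-zero commutator of terms of lengths $m$ and $n$ has length $m+n-1$.

\section{Spin-$\frac{1}{2}$ XYZ models in a magnetic field}
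\label{sec:xyz}

We call a model \emph{exceptional} if $B_i^x=B_i^y=0$ for all $i$ and, in addition, either $L=2$ or all charges commute with a magnetisation $M=\sum_j t_jS_j^z$ for some signs $t_j=\pm1$. For $L=2$ we set $t_j=1$. A model with any transverse field is thus not exceptional.

\begin{theorem}\label{thm}
Let $B_i^z=1$ and let all couplings $\Gamma^\mu_{ij}$ be non-zero. If the model is not exceptional, the following statements are equivalent.
\begin{enumerate}
\item[(i)] The charges mutually commute.
\item[(ii)] For every $i$,
\begin{equation}\label{eq:quadratic}
Q_i^2=K_i+\frac{1}{2}\sum_{j\neq i}\Gamma^z_{ij}Q_j,
\end{equation}
where $K_i=\frac{1}{4}\sum_\mu (B_i^\mu)^2+\frac{1}{16}\sum_\mu\sum_{j\neq i}(\Gamma^\mu_{ij})^2$.
\item[(iii)] There are distinct $\epsilon_1,\dots,\epsilon_L$, non-zero $g,a_i,b_i$ and constants $\gamma,\lambda,\alpha_x,\beta_x,\alpha_y,\beta_y$ such that
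\begin{eqnarray}
\Gamma^x_{ij}=\frac{g\,a_ib_j}{\epsilon_i-\epsilon_j},\qquad
\Gamma^y_{ij}=\frac{g\,b_ia_j}{\epsilon_i-\epsilon_j},\qquad
\Gamma^z_{ij}=\frac{g\,a_jb_j}{\epsilon_i-\epsilon_j},\label{eq:couplings}\\
B_i^x=\frac{\gamma}{a_i},\qquad B_i^y=\frac{\lambda}{b_i},\label{eq:fields}\\
a_i^2=\alpha_x\epsilon_i+\beta_x,\qquad b_i^2=\alpha_y\epsilon_i+\beta_y.\label{eq:affine}
\end{eqnarray}
\end{enumerate}
For an exceptional model, (ii) and (iii) remain equivalent, and (i) holds if and only if they hold after a shift $\Gamma^z_{ij}\to\Gamma^z_{ij}+ht_j$ with some complex constant $h$.
\end{theorem}

Statement (iii) is the parametrisation of Ref.~\cite{claeys_xyz}, where $a_i$ and $b_i$ record the choice of square roots at each site.

The only expansion needed is that of $Q_i^2$. As shown in \ref{app:square}, (ii) is equivalent to the constraints
\begin{eqnarray}
B_i^\mu\Gamma^\mu_{ij}=\Gamma^z_{ij}B_j^\mu,\label{eq:c1}\\
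-\Gamma^\nu_{ij}\Gamma^\rho_{ij}=\Gamma^z_{ij}\Gamma^\mu_{ji},\label{eq:c2}\\
\Gamma^\mu_{ij}\Gamma^\mu_{ik}=\Gamma^z_{ij}\Gamma^\mu_{jk}+\Gamma^z_{ik}\Gamma^\mu_{kj},\label{eq:c3}
\end{eqnarray}
for all $\mu$ and all distinct site indices. The three-spin constraint (\ref{eq:c3}) can be treated one axis at a time. For $\mu=z$ it returns the $\epsilon_i$, and for $\mu=x,y$ it then becomes the formula for linear interpolation. This gives the equivalence of (ii) and (iii), as detailed in \ref{app:solve}. The connection with (i) is made in Section \ref{sec:method}.

\emph{Connection to earlier derivations.} -- The most direct previous route to (ii) and (iii) known to us combines Refs.~\cite{claeys_xyz} and \cite{dimo}. It expands the commutator, solves Eqs.~(\ref{eq:gaudin}) by reduction to Gaudin's isotropic solution, expands the square, and derives Eqs.~(\ref{eq:c1}-\ref{eq:c3}) from Eqs.~(\ref{eq:gaudin}). The present proof has one expansion and one system of equations. The expansion and the constraints (\ref{eq:c1}-\ref{eq:c3}) are due to Dimo and Faribault \cite{dimo}, and are rederived here. The final step, that $a_i^2$ and $b_i^2$ are affine in $\epsilon_i$, is shared with Ref.~\cite{claeys_xyz}. Our contribution is to classify the models from these constraints alone, and to pass between (i) and (ii) by counting sites.

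Sorting a commutator by the length of its strings is a standard tool for the conserved quantities of spin chains \cite{grabowski,sanatani}. Squares of central spin Hamiltonians have also been used to relate XX and XY central spin models to known integrable RG models \cite{villazon,vantonder}.

\emph{Specific limits and symmetries.} -- Uniqueness is stated in Ref.~\cite{claeys_xyz} for $B_i^z\neq0$, while its derivation also divides by $B_i^x$ and $B_i^y$. Some qualification is needed when both vanish. The familiar hyperbolic model, with $\Gamma^x_{ij}=\Gamma^y_{ij}=1/\sinh(\epsilon_i-\epsilon_j)$ and $\Gamma^z_{ij}=\coth(\epsilon_i-\epsilon_j)$, is integrable in a field along $z$ \cite{dukelsky_class,amico}. It violates the relation $\Gamma^x_{ij}\Gamma^x_{ji}=\Gamma^z_{ij}\Gamma^z_{ji}$ implied by Eq.~(\ref{eq:couplings}), which is restored by the shift $h=\pm1$. Such shifts are well known for XXZ models \cite{balantekin,links_solution}, and Theorem \ref{thm} shows that they account for all exceptions.

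Non-zero couplings are likewise implicit in Ref.~\cite{claeys_xyz}. When all field components are non-zero, this assumption only excludes independent subsystems. In that case Section \ref{sec:necessity} yields Eqs.~(\ref{eq:c1}-\ref{eq:c3}) without any condition on the couplings. By (\ref{eq:c1}) the three $\Gamma^\mu_{ij}$ vanish together, by (\ref{eq:c2}) being coupled is a symmetric relation, and by (\ref{eq:c3}) two spins coupled to a third are coupled to each other. The system therefore splits into fully coupled clusters.

\section{Quadratic relations and integrability}
\label{sec:method}

\subsection{From commutation to quadratic relations}
\label{sec:necessity}

Assume (i), fix $i$, and let $N_i$ be the left-hand side of Eq.~(\ref{eq:quadratic}) minus its right-hand side. By \ref{app:square}, this remainder consists of field terms and bonds,
\begin{equation}
N_i=\sum_j\vec n_j\cdot\vec S_j+\sum_{j<k}\sum_\mu n^\mu_{jk}S_j^\mu S_k^\mu,\qquad n^\mu_{kj}\equiv n^\mu_{jk},
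\end{equation}
with $\vec n_i=0$ and $2n_j^\mu=B_i^\mu\Gamma^\mu_{ij}-\Gamma^z_{ij}B_j^\mu$ for $j\neq i$. In particular, every $n_j^z$ is zero. Since $N_i$ is a polynomial in the charges, $[Q_j,N_i]=0$ for every $j$, and the strings of each length must cancel separately.

By the overlap rule, the part of length one is $[\vec B_j\cdot\vec S_j,\vec n_j\cdot\vec S_j]$, so $\vec n_j$ is a multiple of $\vec B_j$. Since $n_j^z=0$ and $B_j^z=1$, we find $\vec n_j=0$. This is Eq.~(\ref{eq:c1}), which also shows that a field component present at one site is present at all sites.

Only bonds now remain in $N_i$, so the part of length two is
\begin{equation}\label{eq:lengthtwo}
\sum_{k\neq j}\sum_\mu n^\mu_{jk}\,[\vec B_j\cdot\vec S_j,S_j^\mu]\,S_k^\mu=0.
\end{equation}
The $S_k^\mu$ are linearly independent, so $n^\mu_{jk}=0$ unless $\vec B_j$ lies along the $\mu$-axis. In the presence of a transverse field no $\vec B_j$ lies along an axis. Hence $N_i=0$, which is (ii).

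\subsection{From quadratic relations to commutation}
\label{sec:sufficiency}

Assume the equivalent statements (ii) and (iii), and define
\begin{equation}
C_{ij}=a_ib_i\,\Gamma^z_{ij}\,[Q_i,Q_j]=g\,\frac{a_ib_i\,a_jb_j}{\epsilon_i-\epsilon_j}\,[Q_i,Q_j]=C_{ji}.
\end{equation}
Since $Q_i$ commutes with its own square, Eq.~(\ref{eq:quadratic}) gives
\begin{equation}\label{eq:rowsum}
\sum_{j\neq i}C_{ij}=0,\qquad i=1\dots L.
\end{equation}
Every term of $Q_i$ acts on site $i$. By the overlap rule, every string in $C_{ij}$ therefore acts on $i$, on $j$, and on at most one other site.

Fix a string and let $c_{ij}$ be its coefficient in $C_{ij}$, which vanishes unless both indices lie in the support. If the support is $\{i,j\}$, Eq.~(\ref{eq:rowsum}) reads $c_{ij}=0$. If it is $\{i,j,k\}$, the rows $i$, $j$ and $k$ give
\begin{equation}
c_{ij}+c_{ik}=c_{ij}+c_{jk}=c_{ik}+c_{jk}=0,
\end{equation}
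so all three coefficients vanish. Hence every $C_{ij}$ is zero, which is (i).

\subsection{Eigenvalues of the conserved charges}

The eigenvalue equations of Ref.~\cite{claeys_xyz} are written for the charges $\tilde Q_i=Q_i+\frac{1}{2}-\frac{1}{4}\sum_{j\neq i}\Gamma^z_{ij}$. Substitution in Eq.~(\ref{eq:quadratic}) gives
\begin{equation}
\tilde Q_i^2=\tilde Q_i-\frac{1}{2}\sum_{j\neq i}\Gamma^z_{ij}\,(\tilde Q_i-\tilde Q_j)+\tilde K_i
\end{equation}
for some constant $\tilde K_i$. All $\tilde Q_j$ have zero expectation value in $|{\downarrow\dots\downarrow}\rangle$, so $\tilde K_i$ is the expectation value of $\tilde Q_i^2$ in this state. The intermediate states have either spin $i$ or a pair $i,j$ flipped, and hence
\begin{equation}
\tilde K_i=\frac{1}{4}\left[(B_i^x)^2+(B_i^y)^2\right]+\frac{1}{16}\sum_{j\neq i}\left(\Gamma^x_{ij}-\Gamma^y_{ij}\right)^2.
\end{equation}
With the parametrisation (iii), these are the equations of Ref.~\cite{claeys_xyz}. They hold for the eigenvalues in any common eigenstate.

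\section{Conclusions}
\label{sec:concl}

The classification of spin-$\frac{1}{2}$ XYZ Richardson-Gaudin models in a magnetic field and their quadratic relations were both obtained from the square of a single charge. The passage between these relations and mutual commutation required no knowledge of the three-spin coefficients in $[Q_i,Q_j]$. The same argument explains the role of the field direction. A tilted field leaves no conserved operator made up of bonds alone, whereas a field along $z$ can allow the square of a conserved magnetisation, leading to the familiar additional parameter of XXZ models.

\appendix

\section{Squares of the conserved charges}
\label{app:square}

In $Q_i^2$, the squares of the individual terms add up to $K_i$ and anticommuting pairs cancel. All terms act on site $i$, so two of them commute only if they lie along the same axis or are bonds on the same pair of sites. Using $(S_i^\mu)^2=\frac{1}{4}$ and $(S_i^\nu S_j^\nu)(S_i^\rho S_j^\rho)=-\frac{1}{4}S_i^\mu S_j^\mu$, we find
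\begin{eqnarray}
2(Q_i^2-K_i)&=&\sum_\mu\sum_{j}\left(B_i^\mu\Gamma^\mu_{ij}\,S_j^\mu-\Gamma^\nu_{ij}\Gamma^\rho_{ij}\,S_i^\mu S_j^\mu\right)\nonumber\\
&&+\sum_\mu\sum_{j<k}\Gamma^\mu_{ij}\Gamma^\mu_{ik}\,S_j^\mu S_k^\mu,
\end{eqnarray}
where $j,k\neq i$. The operator $\sum_{j\neq i}\Gamma^z_{ij}Q_j$ consists of the same strings $S_j^\mu$, $S_i^\mu S_j^\mu$ and $S_j^\mu S_k^\mu$, with the right-hand sides of Eqs.~(\ref{eq:c1}), (\ref{eq:c2}) and (\ref{eq:c3}) as their respective coefficients. These equations are therefore equivalent to (ii).

\section{Solving the quadratic constraints}
\label{app:solve}

Write $\epsilon_{ij}=\epsilon_i-\epsilon_j$. For non-zero couplings, Eq.~(\ref{eq:c2}) is equivalent to
\begin{equation}\label{eq:pair}
\Gamma^y_{ij}=-\Gamma^x_{ji},\qquad \Gamma^x_{ij}\Gamma^x_{ji}=\Gamma^z_{ij}\Gamma^z_{ji}.
\end{equation}

We first show that every solution has couplings of the form (\ref{eq:couplings}). Set $\epsilon_1=0$ and $p_1=1$, and for $i\neq1$ set $\epsilon_i=1/\Gamma^z_{i1}$ and $p_i=-\epsilon_i\Gamma^z_{1i}$. Then
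\begin{equation}\label{eq:z}
\epsilon_{ij}\Gamma^z_{ij}=p_j.
\end{equation}
This holds by definition if $i=1$ or $j=1$, and otherwise it is Eq.~(\ref{eq:c3}) with $\mu=z$ and $k=1$, multiplied by $\epsilon_i\epsilon_j$. Since $p_j\neq0$, the $\epsilon_i$ are distinct.

Suppose that a transverse field is present (otherwise see \ref{app:axial}). Both the constraints and (iii) are symmetric under exchange of $x$ and $y$, so we may assume that some $B_i^x$ is non-zero. By Eq.~(\ref{eq:c1}) they all are, and with $a_i=1/B_i^x$ that equation reads
\begin{equation}\label{eq:ratio}
\Gamma^x_{ij}=\Gamma^z_{ij}\,a_i/a_j.
\end{equation}
Setting $b_i=p_i/a_i$ and using $\Gamma^y_{ij}=-\Gamma^x_{ji}$, we obtain Eq.~(\ref{eq:couplings}) with $g=1$.

Now take any couplings of the form (\ref{eq:couplings}). They satisfy Eq.~(\ref{eq:pair}), and $\Gamma^\mu_{ij}=\Gamma^z_{ij}u_i/u_j$ with $u_i=a_i,b_i,1$ for $\mu=x,y,z$. Eq.~(\ref{eq:c1}) then states that $u_iB_i^\mu$ does not depend on $i$, which is Eq.~(\ref{eq:fields}). After multiplication by $u_ju_k/(\Gamma^z_{ij}\Gamma^z_{ik})$, Eq.~(\ref{eq:c3}) becomes
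\begin{equation}
u_i^2=\frac{\epsilon_i-\epsilon_k}{\epsilon_j-\epsilon_k}\,u_j^2+\frac{\epsilon_i-\epsilon_j}{\epsilon_k-\epsilon_j}\,u_k^2.
\end{equation}
This states that the points $(\epsilon_i,u_i^2)$ lie on a line, which is Eq.~(\ref{eq:affine}). Hence (ii) and (iii) are equivalent.

\section{Magnetic field along the $z$-axis}
\label{app:axial}

Let $B_i^x=B_i^y=0$ for all $i$. The transverse field was used twice, to obtain Eq.~(\ref{eq:ratio}) and in the last step of Section \ref{sec:necessity}. We replace these two steps and then treat the exceptional models.

\emph{Factorisation of the couplings.} -- Assume (ii) and set $r_{ij}=\Gamma^x_{ij}/\Gamma^z_{ij}$, so that $r_{ij}r_{ji}=1$ by Eq.~(\ref{eq:pair}). Using Eq.~(\ref{eq:z}), the constraint (\ref{eq:c3}) with $\mu=x$ gives
\begin{eqnarray}
\epsilon_{jk}r_{ij}r_{ik}=\epsilon_{ik}r_{jk}-\epsilon_{ij}r_{kj},\nonumber\\
\epsilon_{ik}r_{jk}=\epsilon_{jk}r_{ij}r_{ik}+\epsilon_{ij}r_{ki}r_{ij},
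\end{eqnarray}
where the second line is the first with $i$ and $j$ exchanged, multiplied by $r_{ij}$. Their sum gives $r_{ki}r_{ij}=r_{kj}$. Eq.~(\ref{eq:ratio}) therefore holds with $a_1=1$ and $a_i=r_{i1}$, and the rest of \ref{app:solve} applies.

\emph{The remaining bonds.} -- Assume (i). By Eq.~(\ref{eq:lengthtwo}), each remainder has the form $N_i=\sum_{j<k}n^z_{jk}S_j^zS_k^z$. In particular Eq.~(\ref{eq:c2}) holds for $\mu=x$, so $\Gamma^y_{ij}=-\Gamma^x_{ji}$. For any numbers $v$ and $w$,
\begin{eqnarray}\label{eq:flip}
\left[\Gamma^x_{jk}S_j^xS_k^x+\Gamma^y_{jk}S_j^yS_k^y,\;vS_j^z+wS_k^z\right]\nonumber\\
\qquad=\mathrm{i}\,(\Gamma^y_{jk}w-\Gamma^x_{jk}v)\,S_j^yS_k^x+\mathrm{i}\,(\Gamma^y_{jk}v-\Gamma^x_{jk}w)\,S_j^xS_k^y.
\end{eqnarray}
With $v=n^z_{jl}$ and $w=n^z_{kl}$, the two coefficients on the right are those of $S_j^yS_k^xS_l^z$ and $S_j^xS_k^yS_l^z$ in $[Q_j,N_i]$, and must vanish. The coefficients of two bonds sharing a site are thus either both zero or both non-zero. It follows that $N_i=0$ as soon as one of its coefficients $n^z_{jk}$ vanishes.

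If $L\geq3$ and some $N_i\neq0$, the same equations give
\begin{equation}
s_{jk}\equiv\Gamma^y_{jk}/\Gamma^x_{jk}=n^z_{jl}/n^z_{kl}=n^z_{kl}/n^z_{jl}.
\end{equation}
Hence $s_{jk}=s_{kj}=\pm1$ and $s_{jk}s_{kl}s_{lj}=1$, so that $s_{jk}=t_jt_k$ with $t_1=1$ and $t_j=s_{1j}$. By Eq.~(\ref{eq:flip}), every charge then commutes with $M=\sum_jt_jS_j^z$ and the model is exceptional. This proves that (i) implies (ii) for all other models.

\emph{Exceptional models.} -- For an exceptional model satisfying (i), the shift $\Gamma^z_{ij}\to\Gamma^z_{ij}+ht_j$ preserves commutation. For $L=2$ this holds because $S_1^zS_2^z$ commutes with both charges. For $L\geq3$ the shift adds $hS_i^zM$ to $Q_i$, up to a constant, and so changes $[Q_i,Q_j]$ by $h([S_i^z,Q_j]-[S_j^z,Q_i])M$. This vanishes by Eq.~(\ref{eq:flip}) and $\Gamma^y_{ij}=-\Gamma^x_{ji}$. The same reasoning with $-h$ shows that (i) holds whenever a shifted model satisfies (iii).

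It remains to choose $h$ when (i) holds. The coefficient of $S_i^zS_j^z$, in both $N_i$ and $N_j$, is $\frac{1}{2}(\Gamma^x_{ij}\Gamma^x_{ji}-\Gamma^z_{ij}\Gamma^z_{ji})$. After the shift this is a polynomial of degree two in $h$, and we take $h$ to be a root for the pair $(1,2)$. The argument that a single vanishing coefficient forces $N_i=0$ required only $\Gamma^x_{jk}$ and $\Gamma^y_{jk}$ to be non-zero, so it applies to the shifted charges. It gives $N_1=0$ and then, through the bond $(1,j)$, $N_j=0$ for every $j$. The shifted model thus satisfies (ii). Its couplings are non-zero by Eq.~(\ref{eq:c2}) with $\mu=z$, so it also satisfies (iii). This completes the proof of Theorem \ref{thm}.

\end{document}
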